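\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\ti}{T_{\rm in}}
\newcommand{\ts}{T_*}
\newcommand{\tf}{T_{\rm fin}}
\newcommand{\hh}{\mathbf h}
\newcommand{\EE}{\mathcal E}
\newcommand{\PP}{\mathcal P}
\newcommand{\jump}[1]{[\![#1]\!]}

\title{A short proof that classical Euler flows generate\\ the Guderley imploding shock}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cialdea, Shkoller and Vicol showed that there are shock-free radial data for the compressible Euler equations which form a $C^{1/3}$ preshock, develop a shock, and after a finite time coincide with Guderley's imploding solution. We give a short, self-contained proof of their theorem. A Riccati inequality with constant coefficients handles the passage from an infinitely strong shock to a weak one. A semilinear wave system on a fixed domain then handles shock formation and shock development together. Our data are of class $C^{1,1/2}$ rather than $C^{1,1/3}$, and we prove uniqueness among regular shock solutions without assuming any quantitative bound on the competing solution.
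\end{abstract}

\tableofcontents

\section{Introduction}

Guderley's solution \cite{Gu} describes a radial shock which runs into cold gas at rest and focuses at the origin. Its existence for $\gamma\in(1,3]$ was proved by Jang, Liu and Schrecker \cite{JLS}. Cialdea \cite{Ci} has recently proved its radial stability in three dimensions for $\gamma\le 5/3$. The Guderley shock has infinite Mach number at all times. By contrast, a shock born in a classical flow starts with zero strength, and the local theory of shock development \cite{Le,Yi,CL,BDSV} follows it only while it is weak.

Cialdea, Shkoller and Vicol \cite{CSV} connected the two regimes. Working backwards in time, they constructed classical data whose evolution becomes exactly the Guderley solution. Their proof builds a first, one-sided preshock and then replaces it by a second one, solving a boundary value problem on each side of the front. It then treats a degenerate Cauchy problem backwards from the cusp, using singular weights. Each of these four problems has its own bootstrap argument. Theirs is the only proof that we know.

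This paper gives a simpler proof. We keep the backward point of view of \cite{CSV}, but use none of its results. We never solve a Cauchy problem from the singular time, and we need no singular weights.

\subsection{The Euler equations}
In $\R^d$, $d\in\{2,3\}$, we consider
\begin{equation}\label{euler}
\rho_t+\operatorname{div}(\rho u)=0,\qquad (\rho u)_t+\operatorname{div}(\rho u\otimes u)+\nabla p=0,\qquad E_t+\operatorname{div}((E+p)u)=0,
\end{equation}
with $p=(\gamma-1)(E-\frac12\rho|u|^2)$. All flows are radial, and $u$ also denotes the radial velocity. We set
\[
\alpha=\tfrac{\gamma-1}2,\qquad c=\sqrt{\gamma p/\rho},\qquad b=c\rho^{-\alpha},\qquad w=u+\tfrac c\alpha,\qquad z=u-\tfrac c\alpha .
\]

\subsection{Regular shock solutions}
On a front $r=s(t)$ we mark interior traces by $-$ and exterior traces by $+$. We write $\jump F=F^+-F^-$ and $\bar F=\frac12(F^++F^-)$.

\begin{definition}\label{def}
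A radial flow on $\R^d\times[\ti,0)$ with $\rho>0$ and $p\ge0$ is a \emph{regular shock solution emanating from a preshock at $(r_*,\ts)$} if there is a positive function $s\in C^0([\ts,0))\cap C^1((\ts,0))$, with $s(\ts)=r_*$, such that for $\mathcal S=\{r=s(t),\ t>\ts\}$:
\begin{itemize}
\item the flow is continuous off $\mathcal S$, and is a $C^1$ solution of \eqref{euler} off $\mathcal S\cup\{t=\ts\}$;
\item it has continuous traces on both sides of $\mathcal S$, which satisfy the Rankine--Hugoniot conditions and the Lax conditions $(u-c)^+<\dot s<(u-c)^-$, $\dot s<u^\pm$.
\end{itemize}
\end{definition}

\subsection{The Euler equations in the mass coordinate}
Let $n=d-1$. We use $m=\int_0^r\rho\,r^n\,dr$ and $t$ as coordinates. From now on $\p_t$ is taken at fixed $m$, and $\p_r=\rho r^n\p_m$. Put
\[
\tau=\tfrac1\rho,\quad U=(\tau,u,p),\quad e=\tfrac{p\tau}{\gamma-1},\quad K=p\tau^\gamma=\tfrac{b^2}\gamma,\quad I=\rho c,\quad A=r^nI .
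\]
For $C^1$ flows, \eqref{euler} is equivalent to
\begin{equation}\label{lag}
r_t=u,\qquad r^nr_m=\tau,\qquad u_t+r^np_m=0,\qquad K_t=0 .
\end{equation}
The $1$- and $3$-characteristics have speeds $-A$ and $A$. The $1$-eigenvector is $\hh(U)=(-\tau,-c,\gamma p)$. We write a front as $m=M(t)$, with $\dot M=-r^nj$. The jump conditions and the Lax conditions become
\begin{equation}\label{RH}
\jump u=j\jump\tau,\qquad \jump p=-j\jump u,\qquad j\jump{e+\tfrac12u^2}=-\jump{pu},\qquad I^-<j<I^+ .
\end{equation}
The \emph{strength} of the shock is $\kappa=(\tau^--\tau^+)/(\tau^-+\tau^+)$. Finally, we define
\begin{equation}\label{q}
v=u_r,\quad \pi=\tfrac1\gamma\big(2c_r+c\tfrac{\rho_r}\rho\big),\quad \beta=c_r-\alpha c\tfrac{\rho_r}\rho,\qquad
q=\big(v+\pi,\ v-\pi,\ \beta,\ \tfrac ur,\ \tfrac cr\big),
\end{equation}
and $|q|=\max_i|q_i|$. The first two entries of $q$ are the differentiated Riemann variables of \cite{CSV}; see also \cite{CY}.

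\subsection{Guderley's imploding shock}
Fix $\gamma\in(1,3]$. By \cite{JLS} there are an exponent $\lambda>1$ and profiles $\mathsf U$, $\mathsf C>0$, $\mathsf R>0$ with the following property. For $t<0$ and $\xi=r^\lambda/(-t)$, the flow
\[
(u,c,\rho)=(0,0,1)\ \text{ for }\xi<1,\qquad
(u,c,\rho)=\big(\tfrac1\lambda r^{1-\lambda}\mathsf U(\xi),\ \tfrac1\lambda r^{1-\lambda}\mathsf C(\xi),\ \mathsf R(\xi)\big)\ \text{ for }\xi>1
\]
solves \eqref{euler}, with a Lax shock at $\xi=1$. The profiles are smooth functions of $1/\xi\in[0,1]$.\footnote{The endpoint $\xi=\infty$ is a star node of the analytic profile ODE of \cite{JLS}. We use it only for uniform bounds as $r\to\infty$.} Since $\xi=1$ is not a sonic point, the profile ODE continues the exterior flow slightly across the front, as a smooth solution. We denote this extended exterior flow by $U_G(m,t)$, and its function $K$ by $K_G(m)$.

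\subsection{Statement of the main theorem}

\begin{theorem}\label{main}
Let $d\in\{2,3\}$, $\gamma\in(1,3]$ and $\tf<0$. There are times $\ti<\ts<\tf$, a radius $r_*>0$, and radial data at time $\ti$ such that
\begin{itemize}
\item $(w,z,b)\in C^{1,1/2}(\R_+)\subset C^{1,1/3}(\R_+)$;
\item $(u,\rho,b)=(0,1,0)$ for $r<(-\tf)^{1/\lambda}$.
\end{itemize}
These data generate exactly one regular shock solution emanating from a preshock at $(r_*,\ts)$. It has the following properties.
\begin{enumerate}
\item \textsl{Classical evolution.} On $[\ti,\ts)$ it is the unique radial $C^1$ solution, and $(w,z,b)(\cdot,t)\in C^{1,1/2}(\R_+)$.
\item \textsl{Preshock.} At time $\ts$ it is smooth for $r\ne r_*$. There are constants $\mathsf a\ne0$, $\mathsf b$, $\mathsf c_w$, $\mathsf c_b$ such that
\begin{equation}\label{cusp}
\begin{aligned}
z(r,\ts)&=z(r_*,\ts)+\mathsf a(r-r_*)^{1/3}+\mathsf b(r-r_*)^{2/3}+O(|r-r_*|),\\
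w(r,\ts)&=w(r_*,\ts)+\mathsf c_w(r-r_*)+O(|r-r_*|^{4/3}),\\
b(r,\ts)&=b(r_*,\ts)+\mathsf c_b(r-r_*)+O(|r-r_*|^{4/3}).
\end{aligned}
\end{equation}
\item \textsl{Shock development.} For $t>\ts$ the front is $C^\infty$, and the flow is $C^\infty$ up to the front from either side.
\item \textsl{Matching.} On $[\tf,0)$ the flow and its front are those of Guderley. In particular the fronts agree to all orders at $\tf$.
\item \textsl{Implosion.} As $t\uparrow0$ the front reaches the origin, $u^+\to-\infty$ and $E^+\to+\infty$, while $\rho$ stays bounded.
\end{enumerate}
\end{theorem}

\begin{remark}[\textsl{Comparison with \cite{CSV}}]
Theorem \ref{main} contains the main theorem of \cite{CSV}, where the exponent is $1/3$. The uniqueness lemma of \cite[Appendix C]{CSV} assumes derivative bounds for the two solutions and a rate at which they approach each other as $t\downarrow\ts$. We assume only Definition \ref{def}. As in \cite{CSV}, no claim is made about general weak solutions. The flow can be continued past $t=0$ by the reflected shock of \cite{JLS2}.
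\end{remark}

\begin{remark}[\textsl{The exponent $1/2$}]
The entropy jump is of order $(t-\ts)^{3/2}$, and the entropy behind the shock is smooth. The entropy ahead of the shock must therefore have a singularity of order $3/2$. So the exponent $1/2$ is exact for our data. The singularities which \cite{BDSV} finds behind a shock born from smooth data have the same order.
\end{remark}

\section{Strategy of the proof}

There are three small parameters, chosen in the order $\eta,\delta,\epsilon$.

\subsection{Step 1: From the Guderley shock to a weak shock}
We keep $U_G$ behind the front and lower the strength to a small value $\eta>0$, slowly in logarithmic time. This idea is from \cite{CSV}. Generating shock solutions from Cauchy data on a prescribed front is older; see \cite[\S8]{CY}. Two points make this step short. We stop at positive strength. Also, once $u/r$ and $c/r$ are included in $q$, the equations for $q$ are quadratic with constant coefficients, in hot and cold gas alike. No bound on the density is then needed to close the estimate.

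\subsection{Step 2: From the weak shock to classical data}
On a time interval of length $O(\epsilon)$ we label the $1$-characteristics by $x$ and the $3$-characteristics by $y$. Following Lewy \cite{Lw}, we write the Euler equations as a semilinear system $V_{xy}=Q(V)[V_x,V_y]$. Such coordinates were used for shock development in \cite{CL}. We solve the system, with small data, on the fixed domain
\[
\Omega=\{|x|\le2,\ -1\le y\le x^2\},\qquad \Omega^\pm=\Omega\cap\{\pm x\ge0\}.
\]
The two halves of the parabola $y=x^2$ are the two sides of the shock, and its vertex is the preshock. The domain includes earlier times, so the classical phase is obtained along with the rest. The jump conditions are symmetric under $\kappa\mapsto-\kappa$. Hence the choice $\kappa=\eta x$ near the vertex gives the same coefficients in \eqref{cusp} on both sides, with no parameter to tune.

\subsection{Step 3: Uniqueness}
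Appendix \ref{app} uses the relative entropy method \cite{Da,DP}, with a shift and a weight as in \cite{LV,KV}. This method is applied to piecewise Lipschitz solutions in \cite{Kr}, and weights proportional to the shock strength appear in \cite{GKV}. Our solution is not piecewise Lipschitz at the preshock, and there the Gr\"onwall inequality permits growth like $(t-\ts)^{8/5}$. However, the cusp forces the relative energy to be $O((t-\ts)^{5/3})$, and $5/3>8/5$.

\section{From the Guderley shock to a weak shock}

By \emph{spacelike data} we mean a smooth curve $m=M(t)$ carrying smooth functions $r>0$, $\rho>0$, $c\ge0$ and $u$, such that
\[
W:=-\dot M/(\rho r^n)>c,\qquad \dot r=u-W .
\]
Along such a curve the Euler equations read
\begin{equation}\label{normal}
\dot u=-Wu_r-c\pi,\qquad \dot c=-Wc_r-\alpha c\big(u_r+\tfrac{nu}r\big),\qquad \tfrac{\dot\rho}\rho=-W\tfrac{\rho_r}\rho-u_r-\tfrac{nu}r .
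\end{equation}
This is a linear system for $(u_r,c_r,\rho_r/\rho)$, with determinant $-W(W^2-c^2)\ne0$. So spacelike data determine $q$ on the curve. Let $m_{\rm fin}$ be the position of Guderley's front at time $\tf$. The main results of this section are the following.

\begin{prop}[\textsl{Solving ahead of a spacelike curve}]\label{fill}
There is $B=B(\gamma,d)$ with the following property. Let $T_0<T<\tf$. Consider spacelike data on $[T,0)$ which for $t\ge\tf$ are the interior data on Guderley's front, and which satisfy
\begin{equation}\label{slow}
|q|\le\frac1{4B(t-T_0)} .
\end{equation}
Then \eqref{lag} has a solution with these data in $\{T\le t\le\tf,\ 0\le m\le M(t)\}$. The functions $u,c,\rho$ are smooth, and $(u,c,\rho)=(0,0,1)$ for $m\le m_{\rm fin}$.
\end{prop}

\begin{prop}[\textsl{Weakening the front}]\label{front}
For each $\eta\in(0,1/\gamma)$ there is $\delta>0$ such that the following holds for all small $\epsilon>0$, with $T_0=\tf-7\epsilon e^{1/\delta}$. There is a smooth front $m=M_\circ(t)$, $T_0<t<0$, which satisfies \eqref{RH} with exterior state $U_G$. It is Guderley's front for $t\ge\tf$, and it has strength $\eta$ for $t\le T_0+7\epsilon$. Its interior traces are spacelike data satisfying \eqref{slow}.
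\end{prop}

\subsection{The Rankine--Hugoniot conditions}
We use the following form of the jump conditions, a mean-state identity of the kind used by Roe \cite{Ro}.

\begin{lemma}\label{hug}
Conditions \eqref{RH} hold if and only if $0<\kappa\le1/\gamma$ and
\[
U^\pm=\bar U\pm\kappa\,\hh(\bar U),\qquad j=I(\bar U).
\]
In that case $\dot s=(u-c)(\bar U)$, and
\begin{equation}\label{hug2}
\tau^\pm=\bar\tau(1\mp\kappa),\qquad p^\pm=\bar p(1\pm\gamma\kappa),\qquad I^\pm=j\sqrt{\tfrac{1\pm\gamma\kappa}{1\mp\kappa}} .
\end{equation}
\end{lemma}

\begin{proof}
The first two conditions give $\jump p=-j^2\jump\tau$. They reduce the third to $\jump e=-\bar p\jump\tau$, that is, to $\bar\tau\jump p=-\gamma\bar p\jump\tau$. For a nonzero jump this says $j^2=\gamma\bar p/\bar\tau$, and the formulas follow. By \eqref{hug2}, the Lax conditions mean $\kappa>0$, and $p^-\ge0$ means $\kappa\le1/\gamma$.
\end{proof}

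Thus $\bar U$, $U^-$ and $j$ are smooth functions of $U^+$ and $\kappa$. Guderley's shock has $\kappa=1/\gamma$.

\subsection{Proof of Proposition \ref{fill}}
We use the classical local theory for diagonal systems $\p_tY_i+\Lambda_i(Y)\p_mY_i=F_i(Y)$ with smooth coefficients. These systems are symmetric hyperbolic, so the speeds need not be distinct; see \cite[Ch.~V]{CH} and \cite[Ch.~2]{Ma}. Smooth data on a compact non-characteristic arc have a unique smooth solution near the arc. For data on a time slice, with values in a compact set of states, the time of smooth existence is controlled by the $C^1$ norm.

\emph{Step 1: a diagonal system.} Treat $Y=(r,u,c,\rho,v+\pi,v-\pi,\beta)$ as independent unknowns. With $\vartheta=v+nu/r$, $A=\rho cr^n$ and $\p_r=\rho r^n\p_m$, consider
\begin{equation}\label{diag}
\begin{gathered}
r_t=u,\quad u_t=-c\pi,\quad c_t=-\alpha c\vartheta,\quad \rho_t=-\rho\vartheta,\quad \beta_t=-(v+\alpha\vartheta)\beta,\\
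v_t+A\pi_m=-v^2-\big(\alpha\pi+\tfrac\beta\gamma\big)\pi,\qquad
\pi_t+Av_m=-(v+\alpha\vartheta)\pi-n\tfrac cr\big(v-\tfrac ur\big).
\end{gathered}
\end{equation}
This system is diagonal, with speeds $0$ and $\pm A$. Define
\[
D_0=\p_rr-1,\quad D_1=\p_ru-v,\quad D_2=\p_rc-\alpha\pi-\tfrac\beta\gamma,\quad D_3=c\,\p_r\log\rho-\pi+\tfrac{2\beta}\gamma ,
\]
and $F=n\frac cr(D_1-\frac urD_0)$. Since $[\p_t,\p_r]=-v\p_r$, we find
\begin{align*}
\p_tD_0&=D_1-vD_0, & \p_tD_2&=-(v+\alpha\vartheta)D_2-\alpha F,\\
\p_tD_1&=-\pi D_2-vD_1, & \p_tD_3&=-(v+\alpha\vartheta)D_3-F .
\end{align*}
We take the data for $v,\pi,\beta$ from \eqref{normal}. Then the $D_i$ vanish on the curve, and hence everywhere. So \eqref{q} and \eqref{lag} hold.

A particle with $c=0$ keeps $c=0$, and on an interval of such particles \eqref{diag} is an ODE. Hence the gas in $m\le m_{\rm fin}$ stays at rest, and the origin plays no role.

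Let $Y^\circ$ be the local solution on both sides of the curve. It suffices to bound $Y$, $1/r$, $1/\rho$ and $Y_m$ a priori. Indeed, each time slice can be extended across the curve by $Y^\circ$. The Cauchy problem then advances backwards by a fixed step, and its solution agrees with $Y^\circ$ near the curve.

\emph{Step 2: the a priori bound.} We have $(u/r)_t=-\frac cr\pi-(\frac ur)^2$ and $(c/r)_t=-\frac cr(\alpha\vartheta+\frac ur)$. Together with \eqref{diag}, this shows that the derivative of each $q_i$ along its characteristic is a quadratic form in $q$ with constant coefficients. Choose $B$ so that these forms are bounded by $B|q|^2$.

Suppose that $|q(\cdot,t')|\le1/(2B(t'-T_0))$ for all $t'\ge t$. Followed forwards from time $t$, a characteristic meets the curve, or the state of rest, at some time $t_1$. Therefore
\[
|q_i(\cdot,t)|\le\frac1{4B(t_1-T_0)}+\int_t^{t_1}\frac{dt'}{4B(t'-T_0)^2}=\frac1{4B(t-T_0)} .
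\]
By continuity this bound holds as long as the solution exists. Then \eqref{diag} bounds $\log r$, $\log\rho$, $u$ and $c$. Finally, $A_m=(1+\alpha)\pi-\beta/\gamma+nc/r$ is bounded. So $Y_m$ solves a linear diagonal system with bounded coefficients, and it is bounded too. \qed

\subsection{Proof of Proposition \ref{front}}
Fix a smooth $\phi:\R\to[0,1]$ with $\phi=1$ on $(-\infty,0]$ and $\phi=0$ on $[1,\infty)$. Set
\[
\mu(t)=\sqrt{1-\gamma\eta}\ \phi\Big(\delta\log\frac{t-T_0}{7\epsilon}\Big),\qquad \kappa(t)=\frac{1-\mu(t)^2}\gamma .
\]
Solve $\dot M_\circ=-r^nj(U_G,\kappa(t))$ with $M_\circ(\tf)=m_{\rm fin}$, and define $U^-$ by Lemma \ref{hug}. For $t\ge\tf$ we have $\kappa=1/\gamma$, so we recover Guderley's front. For $t\le\tf$ and small $\epsilon$, the front stays near $(m_{\rm fin},\tf)$, where $U_G$ is smooth.

On the interior side, $W=j\tau^-$ and $c^-=W\mu/\sqrt{1+\kappa}$. Thus $(u,c,\rho)^-$ is a smooth function of $(U_G,\mu)$, and $c^-/W\le\sqrt{1-\gamma\eta}$. For $t\le\tf$, \eqref{normal} gives
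\[
|q|\le C_\eta(1+|\dot\mu|)\le C_\eta'\,\frac{7\epsilon e^{1/\delta}+\delta}{t-T_0}.
\]
Choosing first $\delta$ and then $\epsilon$ small, we obtain \eqref{slow}. \qed

\section{From the weak shock to the preshock and the initial data}

In this section $\eta$ is small, $\epsilon\le\eta^2$, and $t_1=T_0+6\epsilon$. Constants do not depend on $\eta,\delta,\epsilon$ unless they carry the subscript $\epsilon$. A star denotes a value at the preshock. The main result of the section is the following.

\begin{prop}[\textsl{Birth of the shock}]\label{birth}
There are times $T_0<\ti<\ts<t_1$, a curve $\Gamma$ defined for $t\ge\ti$, and a flow in the region to the right of $\Gamma$, with the following properties.
\begin{enumerate}
\item $\Gamma$ carries spacelike data satisfying \eqref{slow}, and the flow is smooth near $\Gamma$. From a time before $t_1$ onwards, $\Gamma$ is the interior side of $M_\circ$.
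\item The flow equals $U_G$ outside a compact set, and to the right of $M_\circ$ for $t\ge t_1$. It is $C^{1,1/2}$ for $t<\ts$. At time $\ts$ it is smooth except at one point $r_*$, where \eqref{cusp} holds. For $t>\ts$ it is smooth on either side of a smooth Lax front $m=M(t)$. This front issues from $(r_*,\ts)$ and equals $M_\circ$ for $t\ge t_1$.
\item Near the preshock, for $\theta=t-\ts>0$, we have $U_m=g\,(\hh(U_*)+O(\eta))+O_\epsilon(1)$, where $g\ge0$ and
\begin{equation}\label{gbounds}
g\le\frac{1+O(\eta)}{(\gamma+1)A_*\theta},\qquad \int g^2\,dm\le0.39\,\frac{4\kappa}{(\gamma+1)A_*\theta},\qquad g\le C_\epsilon|m-M(t)|^{-2/3}.
\end{equation}
The strength satisfies $\kappa=\eta\sqrt{\theta/\epsilon}\,(1+O(\eta))$ and $|\dot\kappa|\le C_\epsilon\theta^{-1/2}$.
\end{enumerate}
\end{prop}

\subsection{The characteristic system}
Let $(m_1,r_1)$ be the position of $M_\circ$ at time $t_1$. Put
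\[
(\hat t,\hat m,\hat r)=\tfrac\eta\epsilon\,(t-t_1,\ m-m_1,\ r-r_1),\qquad V=(\hat t,\hat m,\hat r,u,p).
\]
Once a $C^1$ function $K(m)>0$ is given, $\tau,c,I,A$ are functions of $V$. The five forms
\[
\omega_0=d\hat r-u\,d\hat t-\tau r^{-n}d\hat m,\qquad \omega_1^\pm=d\hat m\mp A\,d\hat t,\qquad \omega_2^\pm=du\pm\tfrac{dp}I\pm\tfrac{nuc}r\,dt
\]
are linearly independent. Let $\PP^\pm(V)$ be the common kernel of $\omega_0,\omega_1^\pm,\omega_2^\pm$. Each is a plane, parametrized by its $\hat t$ and $p$ components, and $\ker\omega_0=\PP^+\oplus\PP^-$. We seek $V(x,y)$ with
\begin{equation}\label{char}
V_x\in\PP^+(V),\qquad V_y\in\PP^-(V).
\end{equation}
Where $t_xt_y\ne0$, the functions $(m,t)$ are local coordinates, and
\begin{equation}\label{dm}
\p_x=t_x(\p_t+A\p_m),\qquad \p_y=t_y(\p_t-A\p_m),\qquad \p_m=\frac1{2A}\Big(\frac{\p_x}{t_x}-\frac{\p_y}{t_y}\Big).
\end{equation}
There \eqref{char} is the characteristic form of \eqref{lag}.

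Differentiate $\omega^+_{1,2}(V_x)=0$ in $y$, and differentiate $\omega^-_{1,2}(V_y)=\omega_0(V_y)=0$ in $x$. By independence of the forms, the five resulting equations can be written as
\begin{equation}\label{wave}
V_{xy}=Q(V)[V_x,V_y].
\end{equation}
Here $Q$ is bilinear, and its coefficients are smooth functions of $V$, $K$ and $K_{\hat m}$, uniformly in $\eta$ and $\epsilon$.

\begin{lemma}\label{constraint}
Let $V\in C^1(\Omega^\pm)$ solve \eqref{wave}. Suppose that $V_x\in\PP^+$ at one point of each vertical segment, and $V_y\in\PP^-$ at one point of each horizontal segment. Then \eqref{char} holds everywhere, and
\begin{equation}\label{txy}
2A\,\hat t_{xy}=-A_x\hat t_y-A_y\hat t_x .
\end{equation}
\end{lemma}

\begin{proof}
Five of the six conditions in \eqref{char} propagate by the definition of $Q$. For the sixth, $d\tau\wedge dm=-I^{-2}dp\wedge dm$ gives
\[
d\omega_0=\tfrac1{2A}\big(\omega_2^+\wedge\omega_1^+-\omega_2^-\wedge\omega_1^-\big)+\tfrac{nc}{rA}\,\omega_0\wedge dm .
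\]
Evaluating on $(V_x,V_y)$, we get $\p_y[\omega_0(V_x)]=-\frac{nc}{rA}m_y\,\omega_0(V_x)$. Hence $\omega_0(V_x)=0$. Equation \eqref{txy} follows from $\hat m_x=A\hat t_x$ and $\hat m_y=-A\hat t_y$.
\end{proof}

\subsection{The exterior region $\Omega^+$}
Fix a smooth odd function $f$ with $f'\ge0$, $f(x)=x$ for $|x|\le\frac12$, and $f(x)=1$ for $x\ge1$. A prime denotes $d/dx$ along the parabola, so that $V'=V_x+2xV_y$. Set
\[
\kappa(x)=\eta f(x),\qquad \nu(\kappa)=\tfrac12\Big(1-\sqrt{\tfrac{1-\kappa}{1+\gamma\kappa}}\Big)=\tfrac{\gamma+1}4\kappa+O(\kappa^2).
\]
On $\Omega^+$ we take $K=K_G$. On $x=2$ we prescribe $V=V^G(y)$, the backward $1$-characteristic of $U_G$ from $(m_1,t_1)$, parametrized by $t=T_0+\epsilon(y+2)$. On the parabola we require
\begin{equation}\label{bc}
t_x=\nu(\kappa)\,t',\qquad \frac p{1+\gamma\kappa}=\frac{p_G(m,t)}{1+\gamma\eta}.
\end{equation}
The first condition says that $m'=-A(1-2\nu)t'$. By \eqref{hug2}, the parabola then moves with the speed of a shock of strength $\kappa$.

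\begin{lemma}\label{ext}
This problem has a smooth solution of \eqref{char} on $\Omega^+$. It satisfies
\[
\|(V_x,V_y)\|_{C^k}\le C_k\eta\ \ (k\ge0),\qquad \hat t_y=\eta+O(\eta^2),\qquad U_y=O(\eta^2).
\]
For $x\ge1$ it is the flow $U_G$, and the parabola is the front $M_\circ$.
\end{lemma}

\begin{proof}
The second condition in \eqref{bc} holds at $x=2$, so we may replace it by its derivative along the parabola. The two conditions then give the $\hat t$ and $p$ components of $V_x\in\PP^+$ in terms of $V$ and $V_y$. They take the form
\[
V_x=\mathcal B(x,V,V_y):=\eta\,\mathbf b(x,V)+\mathbf B(x,V)V_y ,
\]
with $\mathbf b$ and $\mathbf B$ bounded in every $C^k$. Also $\|V^G_y\|_{C^k}\le C_k\eta$. The $\hat t$ component of $V^G_y$ is $\eta$, and its $u,p$ components are $O(\epsilon)$.

Given $(P,R)$, put $V=V^G(y)-\int_x^2P\,dx'$ and $Q=Q(V)[P,R]$, and define
\begin{equation}\label{map+}
R^\sharp=V^G_y-\int_x^2Q\,dx',\qquad P^\sharp=\mathcal B(x,V,R^\sharp)\big|_{(x,x^2)}-\int_y^{x^2}Q\,dy' .
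\end{equation}
On a ball of radius $C_0\eta$ in $C^0$ we have $Q=O(\eta^2)$. So for a suitable $C_0$ this map preserves the ball, and its Lipschitz constant is $O(\eta)$. At the fixed point $P=V_x$, $R=V_y$, and \eqref{wave} holds. Lemma \ref{constraint} gives \eqref{char}, and \eqref{map+} gives the estimates for $\hat t_y$ and $U_y$.

For smoothness, we bound the iterates in $C^k$ by induction on $k$. Let $N$ be the supremum of the derivatives of order $k$ of $(P,R)$, multiplied by $e^{\Lambda(x+y)}$. In \eqref{map+} these derivatives occur linearly, and only under integrals which run towards larger $x$ or $y$. Hence $N^\sharp\le C_k\Lambda^{-1}N+C_{k,\Lambda}\eta$, and we take $\Lambda=2C_k$. The same weight, applied to differences, shows that continuous solutions are unique. This is also true on the subdomain $x\ge1$, on which the equations \eqref{map+} are closed.

Finally, label the $3$-characteristics of $U_G$ by the value of $y$ at which they meet $V^G$. Label its $1$-characteristics by $x\in[1,2]$ so that $M_\circ$ becomes $y=x^2$. This is possible because $\epsilon\,dy/dt=1+O(\eta)$ along $M_\circ$. In these coordinates $U_G$ satisfies \eqref{char}, and it satisfies \eqref{bc} with $\kappa=\eta$. By uniqueness it is our solution for $x\ge1$.
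\end{proof}

\subsection{The traces on the shock}
Let $\ts$, $m_*$, $r_*$, $U_*$ be the values at $(0,0)$. For $x\in[0,2]$, let $\bar U(x)$ be the mean state of the shock with exterior state $U(x,x^2)$ and strength $\kappa(x)$. We extend the traces to the whole parabola by
\begin{equation}\label{reflect}
(t,m,r)(x)=(t,m,r)(|x|),\qquad U(x)=\bar U(|x|)+\eta f(x)\,\hh(\bar U(|x|)).
\end{equation}
Since $f$ is odd, Lemma \ref{hug} shows that $U(-x)$ and $U(x)$ satisfy \eqref{RH} for $x>0$.

\begin{lemma}\label{traces}
The traces \eqref{reflect} are smooth on each of $[-2,0]$ and $[0,2]$, and $\|(V,\tau)'\|_{C^{1,1}([-2,2])}\le C\eta$. Moreover,
\begin{gather}
\hat t\,'=2x\eta\,(1+O(\eta)),\qquad U'=\eta f'\,\hh(U)+O(\eta^2),\label{tr1}\\
\bar U'(0)=0,\qquad t=\ts+t_2x^2+O_\epsilon(x^4)\quad\text{with }t_2>0.\label{tr2}
\end{gather}
\end{lemma}

\begin{proof}
First let $x\ge0$. By \eqref{bc}, $t'=2xt_y/(1-\nu)$ and $p'=\gamma p\,\eta f'+O(\eta^2)$. Next, $\omega_2^+(V_x)=0$, $K=K_G$ and $U_y=O(\eta^2)$ give $u'=-p'/I+O(\eta^2)$ and $\tau'=-p'/I^2+O(\eta^2)$. This proves \eqref{tr1} for $x\ge0$. Comparing with \eqref{reflect}, we get $\bar U'=O(\eta^2)$, and \eqref{tr1} follows for $x<0$.

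At $x=0$ we have $V'=V_x$ and $t'=m'=r'=0$. The error terms above then vanish, so $U'(0)=\eta\,\hh(U_*)$ and $\bar U'(0)=0$. Thus $t,m,r,\bar U$ all have zero derivative at $0$, and their even extensions are $C^{2,1}$. This gives the $C^{1,1}$ bound.

At the origin $A_x/A=\frac{\gamma+1}2\eta$, so \eqref{txy} gives $t_{xy}/t_y=-\frac{\gamma+1}4\eta$. Since $\nu=\frac{\gamma+1}4\eta x+O(x^2)$, the function $t_y/(1-\nu)$ has zero derivative at $x=0$. Hence $t$ has no cubic term.
\end{proof}

\subsection{The interior region $\Omega^-$}
On $\Omega^-$ we take $K=K_G$ for $m\ge m_*$. For $m<m_*$ we define $K$ by the traces \eqref{reflect} with $x<0$. By \eqref{hug2},
\[
K=K_G\,e^{-\Sigma(\eta f(|x|))},\qquad \Sigma(\kappa)=\log\tfrac{1+\gamma\kappa}{1-\gamma\kappa}-\gamma\log\tfrac{1+\kappa}{1-\kappa}=O(\kappa^3).
\]
The function $-\hat m'/(\eta x)$ is bounded in $C^1([-2,0])$ and is bounded below. So $d\Sigma/d\hat m$ vanishes at $x=0$, and its Lipschitz constant in $x$ is $O(\eta^2)$. Also $|x_1-x_2|^2\le C|\hat m(x_1)-\hat m(x_2)|/\eta$ for $x_1,x_2\le0$. Hence $K$ is bounded in $C^{1,1/2}$ as a function of $\hat m$, and it is smooth for $m\neq m_*$. We extend it to smaller $m$ with the same bound.

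By \eqref{RH}, $V'\in\ker\omega_0$ along the whole parabola. Decompose
\[
V'=P^0+2xR^0,\qquad P^0\in\PP^+,\quad R^0\in\PP^- .
\]
For $x\ge0$ we have $(P^0,R^0)=(V_x,V_y)$. The projections onto $\PP^\pm$ are smooth functions of $(V,\tau)$. So $2xR^0$ is $C^{1,1}$, and it vanishes at $x=0$. Therefore $P^0$ and $R^0$ are Lipschitz on $[-2,2]$, with norm $O(\eta)$.

\begin{lemma}\label{int}
The solution of Lemma \ref{ext} extends to a solution $V\in C^{1,1/2}(\Omega)$ of \eqref{char} and \eqref{wave}, with the traces \eqref{reflect} and with $\|(V_x,V_y)\|_{C^{1/2}}\le C\eta$.
\end{lemma}

\begin{proof}
The horizontal segment of $\Omega^-$ at height $y$ ends at $x_\circ(y)=-\sqrt{\max(y,0)}$. Put $R_\circ(y)=R^0(x_\circ(y))$ for $y\ge0$, and $R_\circ(y)=V_y(0,y)$ for $y\le0$. Then $\|R_\circ\|_{C^{1/2}}\le C\eta$. Given $(P,R)$ on $\Omega^-$, put $V=V(x,x^2)-\int_y^{x^2}R\,dy'$ and $Q=Q(V)[P,R]$, and define
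\begin{equation}\label{map-}
P^\sharp=P^0(x)-\int_y^{x^2}Q\,dy',\qquad R^\sharp=R_\circ(y)-\int_x^{x_\circ(y)}Q\,dx' .
\end{equation}
Consider the pairs for which $\|P\|_{C^{1/2}}$, $\|R\|_{C^{1/2}}$ and the Lipschitz constant of $R$ in $x$ are at most $C_0\eta$. They form a compact convex subset of $C^0$. For such a pair $V$ is Lipschitz, so $\|Q\|_{C^{1/2}}=O(\eta^2)$. Since $x_\circ\in C^{1/2}$, the map \eqref{map-} preserves this set for a suitable $C_0$. It is continuous in $C^0$, so Schauder's theorem gives a fixed point. There $V_y=R$ and $V_x=P$, and Lemma \ref{constraint} applies.

On $x=0$, the functions $V$ and $V_y$ agree with the exterior ones, and $m\ge m_*$. The two one-sided values of $V_x$ solve the same linear ODE \eqref{wave} in $y$, and they agree at $y=0$. So they agree for all $y\le 0$.
\end{proof}

\begin{lemma}\label{sign}
Let $J=2xf(x)+(x^2-y)f'(x)$, which is comparable to $x^2+|y|$ on $\Omega$. Then
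\begin{equation}\label{signs}
t_x=\tfrac{\gamma+1}4\eta\epsilon J\,(1+O(\eta)),\qquad t_y=\epsilon\,(1+O(\eta)),\qquad U_x=\eta f'\,\hh(U)+O(\eta^2),\qquad U_y=O(\eta).
\end{equation}
Moreover, $V$ is smooth in $\Omega^-\cap\{y>0\}$.
\end{lemma}

\begin{proof}
By \eqref{hug2}, on both halves of the parabola $t_x=\nu(\kappa)t'$ and $2xt_y=(1-\nu(\kappa))t'$, where $\kappa=\eta f(x)$ has the sign of $x$. The forms $\omega_2^\pm$ give $p_x=\frac12(p'-Iu')+O(\eta^2)$ there. Now use \eqref{tr1} and $V_{xy}=O(\eta^2)$. We obtain, throughout $\Omega$,
\[
\hat t_x=O(\eta^2),\qquad \hat t_y=\eta+O(\eta^2),\qquad p_x=\gamma p\,\eta f'+O(\eta^2).
\]
The last three claims of \eqref{signs} follow from this and \eqref{char}. In particular $A_x/A=\frac{\gamma+1}2\eta f'+O(\eta^2)$ and $A_y=O(\eta)$. So \eqref{txy} becomes
\[
\p_y\hat t_x=-\tfrac{\gamma+1}4\eta^2f'(x)+O(\eta^3).
\]
On the parabola $\hat t_x=\frac{\gamma+1}2\eta^2xf(x)(1+O(\eta))$. We integrate downwards and use $x^2-y\le CJ$. This proves the first claim.

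Fix $y_0>0$. On $\Omega^-\cap\{y\ge y_0\}$ the equations \eqref{map-} are closed, and their data are smooth. Since $m_x\ge0$, we have $m(x,y)\le m(x_\circ(y),y)<m_*$ there. So $K$ may be replaced by a smooth function with a comparable $C^1$ norm. The weighted iteration in the proof of Lemma \ref{ext} then gives a smooth solution, and shows that it is the only continuous one.
\end{proof}

\subsection{The preshock profile}

\begin{lemma}\label{profile}
On the level set $t=\ts$, the expansions \eqref{cusp} hold with $\mathsf a\ne0$.
\end{lemma}

\begin{proof}
In this proof constants may depend on $\epsilon$. The coefficients in every expansion are the same for both signs of $x$.

Fix a small $x$, and follow the $1$-characteristic labelled $x$ for $\ts\le t\le t(x,x^2)$. By \eqref{signs}, on this arc $|y|\le x^2$ and $|m-m_*|\le Cx^2$. The function $V_y$ is Lipschitz in $x$ and $C^{1/2}$ in $y$, and $K_m\in C^{1/2}$. So $dU/dt=U_y/t_y$ differs from its value at the origin by $O(|x|)$. With \eqref{reflect} and \eqref{tr2}, this gives
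\begin{equation}\label{Uexp}
U=U_*+\eta\,\hh(U_*)\,x+U_2x^2+U_3\,(t-\ts)+O(|x|^3)
\end{equation}
for constant vectors $U_2,U_3$. In particular, at time $\ts$,
\[
z=z_*-2\eta c_*x+z_2x^2+O(|x|^3).
\]
By Lemma \ref{hug} and \eqref{tr2}, $\dot s=(u-c)_*+a\,(t-\ts)+O((t-\ts)^{3/2})$ for a constant $a$. The characteristic has speed $dr/dt=u-c$, and it meets the front at time $\ts+t_2x^2+O(x^4)$. So, by \eqref{Uexp}, its position at time $\ts$ satisfies
\[
r-r_*=\int_{\ts}^{t(x,x^2)}\big(\dot s-(u-c)\big)\,dt=(1+\alpha)\eta c_*t_2\,x^3+r_4x^4+O(|x|^5).
\]
Solving for $x$ in terms of $(r-r_*)^{1/3}$ gives the expansion of $z$, with $\mathsf a\ne0$.

Next, $dw=du+dp/I+\p_K(c/\alpha)\,K_m\,dm$, where $c$ is regarded as a function of $(p,K)$. So \eqref{char} shows that $w_x/t_x$ is a smooth function of $V$, $K$ and $K_m$. On $t=\ts$ it therefore equals a constant plus $O(|x|)$. The same is true of $w_y/t_y$, and of $b_m$, because $b=\sqrt{\gamma K}$. By \eqref{dm}, $w_r$ and $b_r$ equal constants plus $O(|r-r_*|^{1/3})$. We conclude by integrating in $r$.
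\end{proof}

\subsection{Proof of Proposition \ref{birth}}
By \eqref{signs}, $t=T_0+\epsilon(y+2)+O(\eta\epsilon)$ on $\Omega$, and $t(-1,0)<\ts$. Fix $\ti\in(t(-1,0),\ts)$. For $t\in[\ti,t_1)$, the level set of $t$ in $\Omega$ is a graph over $\{x:t(x,x^2)\ge t\}$. Along it $dm/dx=2At_x$, which is positive except at the origin.

For $t\le\ts$ this graph is connected. For $t>\ts$ it has two components, and their inner ends have the same $m$ and $r$. Thus $V$ defines a single-valued flow with one Lax shock, which is born at $(r_*,\ts)$. We continue the flow to the right by $U_G$, with which it coincides for $1\le x\le2$. For $t\ge t_1$ we continue the front by $M_\circ$.

The map $(x,y)\mapsto(r,t)$ is a local diffeomorphism away from the origin, with the regularity of $V$. Also, $t<\ts$ on $\Omega^-\cap\{y\le0\}$, except at the origin. So item 2 follows from Lemmas \ref{ext}, \ref{int}, \ref{sign} and \ref{profile}.

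For item 1, fix a smooth function $\Xi$ on $[0,4]$ with $\Xi'>0$, $\Xi(0)=1$, $\Xi(y)\ge\sqrt y$, and $\Xi(y)=\sqrt y$ for $y\ge3$. Let $\Gamma$ be the curve $x=-\Xi(y)$, restricted to $t\ge\ti$ and continued by the interior side of $M_\circ$. Its part in $\Omega$ lies in $y>0$, where $V$ is smooth. There
\[
\frac{dt}{dy}=t_y-t_x\Xi'>0,\qquad \frac{dm}{dy}=-A(t_y+t_x\Xi'),
\]
so the data are spacelike. Since $|x|\ge1$, we have $f'=0$ and $J\ge2$. Then \eqref{dm} and \eqref{signs} give
\[
|q|\le C\eta/\epsilon\le 6C\eta/(t-T_0).
\]
This implies \eqref{slow} for small $\eta$. On the rest of $\Gamma$, \eqref{slow} holds by Proposition \ref{front}.

For item 3, we work in $|x|\le\frac12$, where $J=3x^2-y$. By \eqref{dm} and \eqref{signs}, $U_m$ has the stated form with $g=\eta/(2At_x)$. The level set $t=\ts+\theta$ meets the parabola at $x=\pm x_\theta$, where $\theta=\epsilon x_\theta^2(1+O(\eta))$ and $\kappa=\eta x_\theta$. This and \eqref{tr1} give the claims about $\kappa$. Along the level set $|dy/dx|\le C\eta(x^2+|y|)$, so $y=x_\theta^2+O(\eta x^2)$. Therefore
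\[
g=\frac{2+O(\eta)}{(\gamma+1)A_*\epsilon\,(3x^2-x_\theta^2)},\qquad g\,dm=\eta\,dx,\qquad |m-M(t)|\le C_\epsilon|x|^3\qquad(|x|\ge x_\theta).
\]
The bounds \eqref{gbounds} follow, because $\int_1^\infty\frac{ds}{3s^2-1}=\frac{\log(2+\sqrt3)}{2\sqrt3}<0.381$. \qed

\section{Proof of the main theorem}

Fix $\eta$ small enough for Proposition \ref{birth} and Appendix \ref{app}. Then choose $\delta$ and $\epsilon\le\eta^2$ as in Proposition \ref{front}. To the right of $\Gamma$, take the flow of Proposition \ref{birth}. To the left of $\Gamma$, take the flow given by Proposition \ref{fill} with $T=\ti$. These two smooth flows have the same data on a non-characteristic curve, so they join smoothly.

The resulting flow is at rest for $r\le(-\tf)^{1/\lambda}$, and at time $\tf$ it equals the Guderley solution. We continue it by that solution. Items 1--4, apart from uniqueness, follow from Propositions \ref{fill}, \ref{front} and \ref{birth}. The H\"older norms in item 1 are finite because the flow equals $U_G$ for large $r$. Item 5 is a property of the Guderley solution. Uniqueness is Proposition \ref{unique} below. \qed

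\appendix
\section{Uniqueness}\label{app}

\begin{prop}\label{unique}
Let $U$ be the solution constructed above. Let $\tilde U$ be a radial $C^1$ solution on $[\ti,\ts)$, or a regular shock solution emanating from a preshock at $(r_*,\ts)$, with the same initial data. Then $\tilde U=U$, and the fronts agree.
\end{prop}

Fix $T<0$, and let $L$ exceed $|u|+c$ on $[\ti,T]$. We show that the solutions agree in each compact region $r\le r_0-L(t-\ti)$, $t\le T$. By continuity, it suffices to prove that agreement up to a time $t_0$ persists for a short time near each point. Near the origin both flows stay at rest, because $K=0$ there. The three remaining cases are treated in \S\S\ref{A2}--\ref{A4}. Constants may now depend on $\epsilon$.

\subsection{The relative energy}
Let $X(t)$ be a $C^1$ shift. We evaluate $\tilde U$ at $(m,t)$ and $U$ at $(m-X(t),t)$, and write $\Delta F=\tilde F-F$. Use the variables $Y=(\tau,u,S)$ with $S=\log K$. The function $H(Y)=\frac12u^2+e$ is strictly convex, and $H'=(-p,u,e)$. Put
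\[
\EE=\Delta H-H'(Y)\Delta Y,\qquad p(\tilde Y|Y)=\Delta p-p'(Y)\Delta Y .
\]
Then $\EE_t=\Delta H'\cdot\tilde Y_t-H''[Y_t,\Delta Y]$. Off the fronts, \eqref{lag} reads $Y_t=r^n(u_m,-p_m,0)+(nu\tau/r,0,0)$, and the shift adds $-\dot XY_m$. Substituting, we obtain
\begin{equation}\label{rel}
\EE_t+(\tilde r^n\Delta u\,\Delta p)_m=-\tilde r^nu_m\,p(\tilde Y|Y)+\dot XH''[Y_m,\Delta Y]+O\big(\EE+(1+|U_m|)\,|\Delta r|\,\EE^{1/2}\big).
\end{equation}
No derivative of $\tilde U$ appears on the right.

We integrate \eqref{rel} over regions whose outer boundaries move inwards fast enough that the flux through them has a favourable sign. The front $\tilde M$ contributes $\tilde r^n\Phi^+$ to the derivative of the integral on its right, and $-\tilde r^n\Phi^-$ to the one on its left. Here
\begin{equation}\label{Phi}
\begin{aligned}
\Phi=\Delta u\,\Delta p+\tilde j\EE
={}&\{\tilde j(\tilde e+\tfrac12\tilde u^2)+\tilde p\tilde u\}-u\{\tilde j\tilde u+\tilde p\}+p\{\tilde j\tilde\tau-\tilde u\}\\
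&+pu+\tilde j(\tfrac12u^2-e-p\tau)-\tilde j\,e\,\Delta S .
\end{aligned}
\end{equation}
By \eqref{RH}, the three expressions in braces do not jump.

When $X=\tilde M-M$, the two fronts are aligned. In that case we shall use
\begin{equation}\label{Xdot}
\dot X=-\tilde r^n\Delta j+O(|\Delta r|),\qquad \p_m\Delta(r^d)=d\,\Delta\tau .
\end{equation}

\subsection{Away from the shock, and ahead of it}\label{A2}
Take $X=0$ in a region which contains no front. Then $\tilde K=K$, and
\[
\EE=\tfrac12(\Delta u)^2+\tfrac K{\gamma-1}\big(\Delta(\tau^{1-\gamma})+(\gamma-1)\tau^{-\gamma}\Delta\tau\big).
\]
This makes sense also where $K=0$. The right side of \eqref{rel} is $O(\EE+(\Delta r)^2)$, uniformly in $K$, because every term involving $\Delta\tau$ carries a factor $K$. Moreover $\p_t\Delta r=\Delta u$, and $|\Delta u\,\Delta p|\le(I+o(1))\EE$ as $\Delta\tau\to0$.

We apply Gr\"onwall's inequality to $\int(\EE+(\Delta r)^2)\,dm$. It gives $\Delta r=\Delta u=0$, and hence $\tilde U=U$, for a short time. This holds in any region on which $U$ is $C^1$ and whose boundaries move inwards faster than sound. By the Lax conditions, the interior side of $\tilde M$ is such a boundary.

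\subsection{At a shock of positive strength}\label{A3}
Let $t_0>\ts$. Near the shock, extend our interior flow across the front by the local solution $Y^\circ$ from the proof of Proposition \ref{fill}. By \S\ref{A2}, $\tilde U$ equals this extension to the left of $\tilde M$. Take $X=\tilde M-M$. Then $|\Delta U^-|+|\Delta r|\le C|X|$ on the front.

By \eqref{RH}, the exterior state is a smooth function of $(U^-,j)$, up to $p^-=0$:
\[
\tau^+=\frac{(\gamma-1)\tau^-+2\gamma p^-/j^2}{\gamma+1},\qquad p^+=\frac{2j^2\tau^--(\gamma-1)p^-}{\gamma+1},\qquad u^+=u^-+j\jump\tau .
\]
So $\Phi^+$ is a smooth function of $(\tilde U^-,\tilde j)$, and it vanishes to second order at $(U^-,j)$. When $\tilde U^-=U^-$, \eqref{Phi} shows that $\Phi^+$ is an affine function of $\tilde j$ minus $e^+\tilde jS^+(\tilde j)$. With $\zeta=(I^-/j)^2\in[0,1)$, we compute
\[
j\,\p_jS^+=\frac{4\gamma(\gamma-1)(1-\zeta)^2}{(2\gamma-(\gamma-1)\zeta)(\gamma-1+2\zeta)} .
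\]
This is positive and nondecreasing in $j$, so $\p_j^2(jS^+)>0$. Hence $\Phi^+\le-c_0(\Delta j)^2+CX^2$ for $t$ near $t_0$, with $c_0>0$.

Let $N=\int\EE\,dm$ over a short interval to the right of $\tilde M$. By \eqref{Xdot}, $|\Delta r|\le C(|X|+N^{1/2})$. Then \eqref{rel} gives, for some $c_1>0$,
\[
\dot N\le-c_1\dot X^2+C|\dot X|N^{1/2}+C(N+X^2).
\]
So $\frac d{dt}(N+X^2)\le C(N+X^2)$, and $N=X=0$.

\subsection{At the preshock}\label{A4}
Let $t_0=\ts$, $\theta=t-\ts$ and $X=\tilde M-M$. We work in a small neighbourhood of the preshock. By continuity, all states there are within $o(1)$ of $U_*$. For a constant $\Lambda$ to be chosen, put
\[
N=(1+\Lambda\kappa)\int_{m<\tilde M}\EE\,dm+\int_{m>\tilde M}\EE\,dm .
\]

\emph{Step 1: $N+X^2=O(\theta^{5/3})$.} For a large constant $L_1$, both fronts lie in $|m-m_*|<L_1\theta$, so $|X|\le2L_1\theta$. By \S\ref{A2}, the unshifted solutions agree outside this cone. Thus, by \eqref{gbounds}, $|\Delta U|\le C\theta|m-m_*|^{-2/3}$ for $|m-m_*|\ge4L_1\theta$. This region contributes $O(\theta^{5/3})$ to $N$. By \eqref{Xdot} we also get $|\Delta r|\le C(|X|+N^{1/2})$.

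For the remaining region, compare $\tilde U$ with the constant state $U_*$, without a shift. The right side of the corresponding identity \eqref{rel} is bounded. By \eqref{Phi}, the front contributes $-\tilde r^n\tilde je_*\jump{\tilde S}\le0$. Integrating over a backward cone and using \eqref{cusp}, we get
\[
\int_{|m-m_*|\le6L_1\theta}|\tilde U-U_*|^2\,dm\le C\int_{|m-m_*|\le C\theta}|m-m_*|^{2/3}\,dm+C\theta^2\le C\theta^{5/3}.
\]
The same bound holds for $U$, and the claim follows.

\emph{Step 2: the front dissipates.} Evaluate the braces in \eqref{Phi} at the mean state, and use $\jump{e+p\tau}=\bar\tau\jump p$. This gives
\[
\jump\Phi=-\jump u(\tilde j\Delta\bar u+\Delta\bar p)+\jump p(\tilde j\Delta\bar\tau-\Delta\bar u)-\tilde j\jump{e\,\Delta S}.
\]
By \eqref{hug2}, $\jump{e\,\Delta S}=2\kappa\bar p\bar\tau\,\Delta\log(\bar p\bar\tau^\gamma)+\bar p\bar\tau\,G$, where
\[
G=\int_\kappa^{\tilde\kappa}\frac{2\gamma(\gamma+1)\,s(s-\kappa)(1+\gamma\kappa s)}{(1-\gamma^2s^2)(1-s^2)}\,ds\ \ge\ \tfrac23\kappa(\Delta\kappa)^2 .
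\]
To check the formula for $G$, note that it holds when $\tilde\kappa=\kappa$ and differentiate in $\tilde\kappa$. Inserting $\jump u=-2\kappa\bar\tau j$ and $\jump p=2\kappa\bar\tau j^2$, we obtain $\jump\Phi=2\kappa\bar\tau\mathcal Q-\tilde j\bar p\bar\tau G$, with
\[
\mathcal Q=\Delta j\,(j\Delta\bar u-\Delta\bar p)+\tilde j\bar p\Big(\frac{\Delta\bar p}{\bar p}-\Delta\log\bar p+\gamma\frac{\Delta\bar\tau}{\bar\tau}-\gamma\Delta\log\bar\tau\Big).
\]
Up to $o(1)|\Delta\bar U|^2$, $\mathcal Q$ is a fixed quadratic form in $\Delta\bar U$. On the line $\Delta\bar U=a\,\hh(U_*)$ we have $\Delta j=\frac{\gamma+1}2I_*a$ to first order. There the form equals
\[
-\tfrac12\gamma(\gamma+1)I_*p_*a^2=-\tfrac{2c_*}{\gamma+1}(\Delta j)^2 .
\]

On the interior side, $\Delta U^-=\Delta\bar U-\Delta\kappa\,\hh(U_*)+o(1)(|\Delta\bar U|+|\Delta\kappa|)$. The quadratic part of $\Phi$ at $U_*$ is
\[
\Phi_*=\tfrac{I_*}2\big(\Delta u+\tfrac{\Delta p}{I_*}\big)^2+\tfrac{I_*e_*}{2\gamma}(\Delta S)^2 .
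\]
This form is nonnegative, and its kernel is exactly the line spanned by $\hh(U_*)$. Thus $\Phi^-=\Phi_*(\Delta\bar U)+o(1)(|\Delta\bar U|^2+(\Delta\kappa)^2)$.

Fix a small $\varepsilon>0$. For large $\Lambda$, the quadratic part of
\[
2\bar\tau\mathcal Q+(1-\varepsilon)\tfrac{4c_*\tau_*}{\gamma+1}(\Delta j)^2-\Lambda\Phi_*(\Delta\bar U)
\]
is negative definite in $\Delta\bar U$. We fix such a $\Lambda$, and then shrink the neighbourhood. This form and $G$ then absorb all the $o(1)$ terms. With \eqref{Xdot}, we conclude that the front contributes to $\dot N$ at most
\begin{equation}\label{diss}
\tilde r^n\big(\jump\Phi-\Lambda\kappa\Phi^-\big)\le-(1-2\varepsilon)\,\mathsf d\,\dot X^2+C(N+X^2),\qquad \mathsf d=\frac{4\kappa c_*^2}{(\gamma+1)A_*}.
\end{equation}

\emph{Step 3: the bulk terms.} In the variables $a=\Delta\tau/\tau$ and $a_1=\Delta S-(\gamma-1)a$, the Hessians of $e$ and $p$ are
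\[
e''=e\,\big(a_1^2+(\gamma-1)a^2\big),\qquad p''=p\,\big((a_1-a)^2+\gamma a^2\big).
\]
The eigenvalues of $\tau p''$ relative to $e''$ are $\gamma\pm\sqrt\gamma$. So $|p(\tilde Y|Y)|\le(\gamma+\sqrt\gamma+o(1))\,\EE/\tau$. We now use item 3 of Proposition \ref{birth}. Up to a factor $1+O(\eta)+o(1)$, the terms containing $g$ are estimated as follows.

The first term on the right of \eqref{rel} contributes at most
\[
(\gamma+\sqrt\gamma)\,A_*\|g\|_\infty N\le\frac{\gamma+\sqrt\gamma}{\gamma+1}\,\frac N\theta\le1.2\,\frac N\theta ,
\]
where we used $\gamma\le3$. The vector $\hh(U_*)$ has squared length $2c_*^2$ with respect to $H''$. So the second term contributes at most
\[
2c_*|\dot X|\,\|g\|_{L^2}N^{1/2}\le(1-4\varepsilon)\,\mathsf d\,\dot X^2+\frac{0.39}{1-4\varepsilon}\,\frac N\theta .
\]
The remaining terms come from the bounded part of $U_m$, the error in \eqref{rel}, the derivative of the weight, and $2X\dot X$. Recall that $\mathsf d\sim\theta^{1/2}$, $|\dot\kappa|\le C\theta^{-1/2}$ and $\|g\|_{L^2}\le C\theta^{-1/4}$. So these terms add up to at most $\varepsilon\,\mathsf d\,\dot X^2+C\theta^{-1/2}(N+X^2)$.

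\emph{Step 4: conclusion.} Take $\eta$, $\varepsilon$ and the neighbourhood small. Then \eqref{diss} absorbs all the terms in $\dot X^2$. Since $1.2+0.39<8/5$, we get
\[
\frac d{dt}(N+X^2)\le\Big(\frac8{5\theta}+\frac C{\sqrt\theta}\Big)(N+X^2).
\]
So $\theta^{-8/5}e^{-2C\sqrt\theta}(N+X^2)$ is nonincreasing. By Step 1 it tends to zero as $\theta\downarrow0$. Hence $N=X=0$, and Proposition \ref{unique} is proved. \qed

\begin{thebibliography}{99}\small
\bibitem{BDSV} T.~Buckmaster, T.~D.~Drivas, S.~Shkoller, V.~Vicol, \emph{Simultaneous development of shocks and cusps for 2D Euler with azimuthal symmetry from smooth data}, Ann. PDE 8 (2022).
\bibitem{CY} G.~Chen, R.~Young, \emph{Shock-free solutions of the compressible Euler equations}, arXiv:1204.0460.
\bibitem{CL} D.~Christodoulou, A.~Lisibach, \emph{Shock development in spherical symmetry}, Ann. PDE 2 (2016).
\bibitem{Ci} G.~Cialdea, \emph{Nonlinear stability of the Guderley imploding shock wave in radial symmetry}, arXiv:2610.01690.
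\bibitem{CSV} G.~Cialdea, S.~Shkoller, V.~Vicol, \emph{Classical Euler flows generate the strong Guderley imploding shock wave}, arXiv:2510.19688.
\bibitem{CH} R.~Courant, D.~Hilbert, \emph{Methods of Mathematical Physics}, Vol.~II, Interscience, 1962.
\bibitem{Da} C.~M.~Dafermos, \emph{The second law of thermodynamics and stability}, Arch. Ration. Mech. Anal. 70 (1979).
\bibitem{DP} R.~J.~DiPerna, \emph{Uniqueness of solutions to hyperbolic conservation laws}, Indiana Univ. Math. J. 28 (1979).
\bibitem{GKV} W.~Golding, S.~Krupa, A.~Vasseur, \emph{Sharp $a$-contraction estimates for small extremal shocks}, arXiv:2012.09261.
\bibitem{Gu} G.~Guderley, \emph{Starke kugelige und zylindrische Verdichtungsst\"o\ss e in der N\"ahe des Kugelmittelpunktes bzw.\ der Zylinderachse}, Luftfahrtforschung 19 (1942).
\bibitem{JLS} J.~Jang, J.~Liu, M.~Schrecker, \emph{On self-similar converging shock waves}, Arch. Ration. Mech. Anal. 249 (2025), Paper No.~24.
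\bibitem{JLS2} J.~Jang, J.~Liu, M.~Schrecker, \emph{Converging/diverging self-similar shock waves: from collapse to reflection}, SIAM J. Math. Anal. 57 (2025), 190--232.
\bibitem{KV} M.-J.~Kang, A.~Vasseur, \emph{Criteria on contractions for entropic discontinuities of systems of conservation laws}, Arch. Ration. Mech. Anal. 222 (2016).
\bibitem{Kr} S.~G.~Krupa, \emph{Criteria for the $a$-contraction and stability for the piecewise-smooth solutions to hyperbolic balance laws}, arXiv:1904.09475.
\bibitem{Le} M.-P.~Lebaud, \emph{Description de la formation d'un choc dans le $p$-syst\`eme}, J. Math. Pures Appl. 73 (1994).
\bibitem{LV} N.~Leger, A.~Vasseur, \emph{Relative entropy and the stability of shocks and contact discontinuities for systems of conservation laws with non-BV perturbations}, Arch. Ration. Mech. Anal. 201 (2011).
\bibitem{Lw} H.~Lewy, \emph{\"Uber das Anfangswertproblem einer hyperbolischen nichtlinearen partiellen Differentialgleichung zweiter Ordnung mit zwei unabh\"angigen Ver\"anderlichen}, Math. Ann. 98 (1928).
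\bibitem{Ma} A.~Majda, \emph{Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables}, Springer, 1984.
\bibitem{Ro} P.~L.~Roe, \emph{Approximate Riemann solvers, parameter vectors, and difference schemes}, J. Comput. Phys. 43 (1981).
\bibitem{Yi} H.~Yin, \emph{Formation and construction of a shock wave for 3-D compressible Euler equations with the spherical initial data}, Nagoya Math. J. 175 (2004).
\end{thebibliography}

\end{document}
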